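\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\veps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\del}{\mathsf{d}}
\newcommand{\sD}{\mathsf{D}}
\DeclareMathOperator{\LCS}{LCS}
\DeclareMathOperator{\tr}{tr}

\title{The cubic term for longest common subsequences\\ between words of very unequal length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\gamma_{k,\veps}n$ be the asymptotic length of the longest common subsequence of two random words of lengths $n$ and $(1-\veps)kn$ over $k$ symbols. Bukh and Dong proved that $1-\gamma_{k,\veps}$ has order $\veps^2$. We obtain the expansion of $\gamma_{k,\veps}$ through the term of order $\veps^3$, for every $k$ and with an error that is uniform in $k$. The cubic coefficient is expressed by means of a simple random process on words. It has one sign for the binary alphabet and the opposite sign for all $k\ge4$.
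\end{abstract}

\section{Introduction}
\paragraph{Background.}
Write $\LCS(w,w')$ for the length of the longest common subsequence of words $w$ and $w'$. For independent uniformly random words of length $n$ over $[k]$, Chv\'atal and Sankoff \cite{CS} showed that $\E\LCS(w,w')/n$ converges. The limit is unknown for each $k\ge2$, though Kiwi, Loebl and Matou\v{s}ek \cite{KLM} proved that it is $(2+o(1))/\sqrt k$ for large $k$.

A random word needs about $kn$ symbols to contain a given word of length $n$. Bukh and Dong \cite{BD} asked what happens just below this threshold. They defined
\[
\gamma_{k,\veps}=\lim_{n\to\infty}\frac1n\E\LCS(w,w'),
\]
where $w$ and $w'$ are independent and uniform of lengths $n$ and $(1-\veps)kn$, and proved that
\[
1-8\veps^2\le\gamma_{k,\veps}\le1-\veps^2/72\qquad\text{for }k\ge2,\ 0<\veps<1/60 .
\]
They conjectured that $1-\gamma_{k,\veps}\sim\gamma_k'\veps^2$ as $\veps\to0$, with $\gamma_k'\to1/4$ as $k\to\infty$. They also showed that $\limsup\gamma_k'\le1/4$ provided these constants exist. We know of no published improvement of their bounds.

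If the matches between pairs of positions are replaced by independent events of probability $1/k$, one obtains the Bernoulli matching model, which is exactly solvable (Sepp\"al\"ainen \cite{Sep}; see also \cite{BdM}). There the analogue of $1-\gamma_{k,\veps}$ is $\frac k{k-1}(1-\sqrt{1-\veps})^2$ for small $\veps$. For last-passage percolation with general independent weights, Martin \cite{Mar} found the leading behavior of the limit shape near an axis.

\paragraph{Results.}
Our main result determines the term of order $\veps^3$. To state it we need a constant. Let $V\subset\mathbb R^k$ be the space of vectors with sum zero. For $a\in[k]$ define $\sigma_a\in V$ and $K_a\colon V\to V$ by
\[
\sigma_a(b)=\one[a=b]-\frac1k,\qquad K_a\phi=\frac12\phi-\frac{k}{2(k+1)}\phi(a)\sigma_a .
\]
For a word $u=u_1\dotsb u_m$ put $\tau(u)=\tr(K_{u_1}\dotsb K_{u_m})$. Each $K_a$ is symmetric with eigenvalues in $[0,1/2]$, so $|\tau(u)|\le(k-1)2^{-m}$.

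The \emph{queue process} begins by appending a random symbol to a one-symbol word. It then repeats the following step.
\begin{itemize}
\item If the first and the last symbol agree, delete the first symbol and then append a random symbol.
\item Otherwise toss a fair coin, and either delete the first symbol or append a random symbol.
\end{itemize}
The process stops when a coin toss leaves only one symbol. Let $\Theta_k=\E\sum\tau(u)$, where the sum runs over all appending operations, the initial one included, and $u$ is the word to which the symbol is appended.

\begin{theorem}\label{thm:main}
Uniformly for $k\ge2$ and $0<\veps<1$,
\[
\gamma_{k,\veps}=1-\frac{k+1}{4(k-1)}\veps^2-\gamma_k''\veps^3+O\bigl(\veps^{3+1/200}\bigr),
\qquad\text{where }
\gamma_k''=\frac{k+1}{8(k-1)^2}\Bigl(\Theta_k-\frac{3k+2}{k+2}\Bigr).
\]
\end{theorem}

\begin{proposition}[Proof is in Appendix \ref{sec:theta}]\label{prop:theta}
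The sum defining $\Theta_k$ is absolutely integrable, and $\Theta_k=k+O(1)$, so that $\gamma_k''=\frac18+O(1/k)$. Moreover, $\gamma_2''<0$, and $\gamma_k''>0$ for all $k\ge4$.
\end{proposition}

In particular the conjecture of Bukh and Dong holds, and for $k\ne3$ the error of the quadratic approximation has order exactly $\veps^3$. The sign of $\gamma_2''$ is opposite to the one suggested by the Bernoulli matching model.

\paragraph{Rough proof strategy.}
Let $w=w_0w_1\dotsb$ and $w'=w_0'w_1'\dotsb$ be independent infinite random words. We write $w_{<n}$, $w_{\le y}$ and $w_{[x,y]}$ for the obvious subwords. As in \cite{BD}, let $P_d(L)$ be the largest $n$ with $\LCS(w_{<n},w'_{<L})\ge n-d$, and regard $P_0<P_1<\dotsb$ as particles standing on $w$. Initially $P_d(0)=d$. By \cite[Proposition~6]{BD}, the step from $L$ to $L+1$ is as follows. The symbol $a=w'_L$ \emph{arrives}, every particle that stands on $a$ moves one place to the right, and every particle immediately in front of a moving particle is \emph{pushed} one place to the right.

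Fix $0<\rho<1$. Let $\xi_1,\xi_2,\dotsc$ be independent of each other and of the words, with $\Pr[\xi_d=n]=\rho(1-\rho)^n$ for $n\ge0$. Define the \emph{scores} and their maximum by
\[
Z_d(L)=P_d(L)-d-(\xi_1+\dots+\xi_d),\qquad M_\rho(L)=\max_{d\ge0}Z_d(L).
\]
Call $d$ a \emph{record} if $Z_d\ge Z_{d'}$ for all $d'>d$. Since $P_d(L)-d\le L$, the scores tend to $-\infty$. So there are infinitely many records $I_0<I_1<\dotsb$. Let $x_i=P_{I_i}$ be their positions. The growth of $M_\rho$ is given by an exact formula.

\begin{proposition}\label{prop:exact}
With the records taken at time $L$,
\[
\E[M_\rho(L+1)-M_\rho(L)]=\frac1k\sum_{i\ge0}\rho^i\Pr\bigl[w_{x_i}\notin\{w_{x_0},\dots,w_{x_{i-1}}\}\bigr].
\]
In particular, $\E M_\rho(L)\le L/(k(1-\rho))$.
\end{proposition}

Theorem \ref{thm:main} follows by a Legendre transform from the next estimate. Put
\[
q=\frac2{k+1},\qquad\alpha=1-q,\qquad\beta=2\alpha-\frac1{k+1}\Bigl(\Theta_k-\frac{3k+2}{k+2}\Bigr).
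\]

\begin{theorem}\label{thm:drift}
For $N=\lceil\rho^{-10}\rceil$, uniformly in $k$ as $\rho\to0$,
\[
\E M_\rho(kN)/N=1+\alpha\rho+\alpha\beta\rho^2+O\bigl(\rho^{2+1/200}\bigr).
\]
\end{theorem}

The difficulty is to find the probability that $w_{x_0}=w_{x_1}$ with error $o(\rho)$. We show that the first few records move like an isolated system of particles, up to explicit corrections in powers of $\rho$. This gives a linear relation for every test function, and we construct test functions from the two-particle system. The probability then has two corrections of order $\rho$. One comes from the third record and is rational in $k$. The other comes from collisions of the first two records and produces $\Theta_k$.

\paragraph{Connection to earlier methods.}
With independent clocks the particles would perform PushTASEP. This link was made by Bukh and Cox \cite{BC}, who treated periodic $w$. The geometric variables imitate the stationary states of the solvable model, as in \cite{Sep}. The collision term is analogous to the overshoot correction in Siegmund's diffusion approximations \cite{Sie}. Our use of resolvents as approximate correctors follows Kipnis and Varadhan \cite{KV}.

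\paragraph{Paper organization.}
Section \ref{sec:deduction} derives Theorem \ref{thm:main} from Proposition \ref{prop:exact} and Theorem \ref{thm:drift}. In Section \ref{sec:records} we prove Proposition \ref{prop:exact} and find the dynamics of the records. Section \ref{sec:equilibrium} describes the symbols under the records to first order. Section \ref{sec:two} constructs the test functions, and Section \ref{sec:asympt} proves Theorem \ref{thm:drift}. All implied constants are independent of $k$.

\section{Proof of Theorem \ref{thm:main} assuming Proposition \ref{prop:exact} and Theorem \ref{thm:drift}}\label{sec:deduction}
Let $\Gamma(x)=\lim_{n}\E\LCS(w_{<\lfloor xn\rfloor},w'_{<kn})/n$. By superadditivity this limit exists and is concave in $x$. Also $\gamma_{k,\veps}=\Gamma(x)/x$ for $x=1/(1-\veps)$. Define
\[
\Gamma^*(\rho)=\sup_{x\ge0}\bigl(\Gamma(x)-(1-\rho)x\bigr),\qquad M^*_\rho(L)=\max_d\bigl(P_d(L)-d/\rho\bigr).
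\]
The definition of $P_d$, Jensen's inequality and Proposition \ref{prop:exact} give
\begin{equation}\label{eq:mstar}
\rho M_\rho^*(L)=\max_n\bigl(\LCS(w_{<n},w'_{<L})-(1-\rho)n\bigr),\qquad
\E M_\rho^*(L)\le\E M_\rho(L)\le\frac L{k(1-\rho)} .
\end{equation}

\begin{lemma}\label{lem:rate}
For $\rho\le1/4$ and $N\ge2$, we have $\rho\,\E M^*_\rho(kN)/N=\Gamma^*(\rho)+O(\sqrt{\log N/N})$.
\end{lemma}
\begin{proof}
We use the block argument of Alexander \cite{Ale}. Let $U$ be a sum of values of $\LCS$ between disjoint subwords of $w_{<n}$ and disjoint subwords of $w'$. One symbol affects $U$ by at most $1$, the inequality $U\ge u$ is certified by $2u$ symbols, and $U\le n$. Talagrand's inequality \cite[Theorem~7.7.1]{AS} therefore gives
\begin{equation}\label{eq:talagrand}
\Pr[|U-\E U|\ge t]\le C\exp(-t^2/Cn).
\end{equation}
Put $\ell(n)=\E\LCS(w_{<n},w'_{<kN})$ and $m=\max_n(\ell(n)-(1-\rho)n)\geq0$. By \eqref{eq:mstar} at $\rho=1/2$, we have $\ell(n)\le N+n/2$. So $\ell(n)-(1-\rho)n\le-n/8$ for $n\ge8N$, and \eqref{eq:talagrand} with a union bound yields $\rho\,\E M_\rho^*(kN)=m+O(\sqrt{N\log N})$.

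Superadditivity gives $m\le N\Gamma^*(\rho)$. For the converse it suffices to consider $x\le4$, because $\Gamma(x)\le1+x/2$. Let $n=\lfloor xNJ\rfloor$, and cut $w'_{<kNJ}$ into $J$ equal blocks. Its $\LCS$ with $w_{<n}$ is a maximum over the $\exp(O(J\log N))$ ways to cut $w_{<n}$ into $J$ pieces. Each way gives a sum $U$ with $\E U\le Jm+(1-\rho)n$. By \eqref{eq:talagrand}, the expected maximum exceeds this bound by at most $O(J\sqrt{N\log N})$. Now let $J\to\infty$.
\end{proof}

Define $\rho'$ by $1/\rho'=1/\rho-\rho$, so that $\rho'=\rho+O(\rho^3)$. Then
\[
M_\rho\le M^*_{\rho'}+\sup_{d\ge0}\sum_{i=1}^d(\E\xi_i-\xi_i-\rho).
\]
The supremum of a random walk whose steps have mean $-\rho$ and variance $v$ has expectation at most $v/2\rho$ \cite{Kin}. Here this is $O(\rho^{-3})$. For $N=\lceil\rho^{-10}\rceil$, Lemma \ref{lem:rate} and \eqref{eq:mstar} now give
\[
\Gamma^*(\rho)/\rho-O(\rho^3)\le\E M_\rho(kN)/N\le\Gamma^*(\rho')/\rho'+O(\rho^3).
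\]
By Theorem \ref{thm:drift}, it follows that $\Gamma^*(\rho)=\rho+\alpha\rho^2+\alpha\beta\rho^3+O(\rho^{3+1/200})$.

The function $x-\Gamma(x)$ is convex with slopes in $[0,1]$. So it equals $\max_{0\le\rho\le1}(\rho x-\Gamma^*(\rho))$. Let $x=1+z$ with $z>0$ small. The function being maximized is concave, vanishes at $0$, and is negative at $2z/\alpha$. Here we use $\alpha\ge1/3$ and $\beta=O(1)$. Hence the maximum is attained at $\rho=O(z)$, and
\[
x-\Gamma(x)=\frac{z^2}{4\alpha}-\frac{\beta z^3}{8\alpha^2}+O\bigl(z^{3+1/200}\bigr).
\]
Substituting $z=\veps/(1-\veps)$ and dividing by $x$, we get
\[
1-\gamma_{k,\veps}=\frac{\veps^2}{4\alpha}+\frac{2\alpha-\beta}{8\alpha^2}\veps^3+O\bigl(\veps^{3+1/200}\bigr).
\]
This is Theorem \ref{thm:main} for small $\veps$. For other $\veps$ the theorem is trivial.

\section{The records}\label{sec:records}
\begin{lemma}\label{lem:drops}
Given the particle positions and the set of records, the \emph{drops} $Z_{I_i}-Z_{I_{i+1}}$, $i\ge0$, are independent copies of $\xi_1$.
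\end{lemma}
\begin{proof}
Put $t_d=(P_d-P_{d-1}-1)+\max_{d'\ge d}Z_{d'}-Z_d$. This is non-negative and is determined by $\xi_{d+1},\xi_{d+2},\dotsc$. The index $d-1$ is a record if and only if $\xi_d\ge t_d$, and then its drop is $\xi_d-t_d$. Furthermore, $t_{d-1}$ is determined by $t_d$ and $\min(\xi_d,t_d)$. Fix $n$, reveal all $\xi_d$ with $d>n$, and then reveal $\min(\xi_d,t_d)$ for $d=n,n-1,\dots,1$. This determines all records. As the geometric distribution is memoryless, the drops at the records below $n$ are conditionally independent copies of $\xi_1$. Let $n\to\infty$.
\end{proof}

If $P_d=P_{d-1}+1$, then $Z_{d-1}\ge Z_d$. So a record can be pushed only by a record. In other words, during one step the particles at $\bx=(x_0,x_1,\dotsc)$ move as if no others were present.

\begin{proof}[Proof of Proposition \ref{prop:exact}]
The maximum increases, by $1$, exactly when a particle of maximal score moves. These particles are $I_0,\dots,I_G$, where $G$ is independent of $w$ and $\bx$, and $\Pr[G\ge i]=\rho^i$ by Lemma~\ref{lem:drops}. The symbols whose arrival moves one of them are $w_{x_0},\dots,w_{x_G}$. The formula counts the distinct symbols on this list. The last assertion follows since $M_\rho(0)=0$.
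\end{proof}

\paragraph{Conventions.}
From now on $\rho$ is small, and
\[
N=\lceil\rho^{-10}\rceil,\qquad\Lambda=\lceil\log^2(1/\rho)\rceil,\qquad\theta=\rho/(1-\rho).
\]
A quantity is \emph{negligible} if it is $O(\rho^p)$ for every $p$. An event is \emph{overwhelming} if its complement has negligible probability. We write $U\lesssim B$ if $(\E|U|^p)^{1/p}=O_p(\rho^{-1/p}B)$ for every $p\ge1$, uniformly in $k$ and all other parameters. For a number $U$ this means $|U|\le\rho^{-o(1)}B$. Such bounds are preserved by conditional expectations and by maxima of $\rho^{-O(1)}$ variables. For a function $F$ of $w$ and $\bx$, the statement $F\lesssim B$ refers to each \emph{fixed} $\bx$, with $w$ random. We often suppress the argument $w$.

We write $\mu(F)$ for the expectation of $F$ at the record positions, averaged over $0\le L<kN$. We use the same notation for probabilities. Say that $F$ has \emph{order $m$} if it depends only on $w$ and $x_0,\dots,x_{m-1}$.

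\paragraph{Dynamics of the records.}
For a symbol $a$, let $\bv=(v_0,v_1,\dotsc)$ be the zero-one vector by which particles at $\bx$ are displaced when $a$ arrives. Put $\delta_i=v_{i+1}-v_i$ and $\delta_i^+=\max(\delta_i,0)$. The number of symbols that move the $i$th particle is $\lambda_i=\sum_av_i$. It equals $1$ unless $x_i=x_{i-1}+1$.

Let $\del_i$ be the operator that deletes the entry $x_i$ from the argument of a function, and let $\Delta_i=\del_i-1$. In products, subscripts always refer to the original sequence. For example, for a function of order two, $\del_0F(\bx)=F(x_1,x_2)$ and $\del_0\del_2F(\bx)=F(x_1,x_3)$. Define
\begin{align*}
\cL F(\bx)&=\sum_a\bigl(F(\bx+\bv)-F(\bx)\bigr),\\
\cL_1F(\bx)&=\sum_a\sum_i\delta_i\,\Delta_iF(\bx+\bv),\\
\cL_2F(\bx)&=\sum_a\Bigl(\sum_{i<j}\delta_i\delta_j\Delta_i\Delta_j+\sum_i(\delta_{i+1}^+\del_{i+1}-\delta_i^+)\Delta_i\Bigr)F(\bx+\bv).
\end{align*}
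If $F$ has order $m$, then $\cL_jF$ has order $m+j$, and is $O_m(\sup|F|)$.

\begin{lemma}\label{lem:dynamics}
If $F$ has order $m\le4$ and $|F|\le B$, then
\begin{equation}\label{eq:dynamics}
\mu(\cL F)+\theta\mu(\cL_1F)+\theta^2\mu(\cL_2F)=O(\rho^3B).
\end{equation}
In particular, $\mu(\cL F)=O(\rho B)$.
\end{lemma}
\begin{proof}
Condition on $w$ and $w'$. Let $A$ be the set of indices of the particles that move in the step from $L$ to $L+1$. Let $J$, $J'$ and $J''$ be the record sets of the sequences $Z$, $Z+\one_A$ and $Z+\frac12\one_A$, where $Z=Z(L)$. The set $J''$ arises from $J$ by removing the records outside $A$ whose score ties with that of a later record in $A$. It also arises from $J'$ by removing the records in $A$ that tie, at time $L+1$, with a later record outside $A$.

For an infinite set $U$ of indices, let $R_dU$ be $U$ with the predecessor of $d$ in $U$ removed, provided that $d\in U$ and exactly one of $d$ and its predecessor lies in $A$. Otherwise let $R_dU=U$. Put $\sD_dG(U)=G(R_dU)-G(U)$. The operators with $d\in A$ commute, and so do those with $d\notin A$.

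By Lemma \ref{lem:drops}, consecutive records are tied independently with probability $\rho$. So, given $J$, we obtain $J''$ by applying each $R_d$ with $d\in A$ independently $n$ times with probability $(1-\rho)\rho^n$. The same holds for $J'$ with $d\notin A$. Since $\sum_n(1-\rho)\rho^n(1+\sD_d)^n=(1-\theta\sD_d)^{-1}$, every bounded $G$ satisfies
\[
\E\Bigl[\prod_{d\in A}(1-\theta\sD_d)^{-1}G(J)\Bigr]=\E\, G(J'')=\E\Bigl[\prod_{d\notin A}(1-\theta\sD_d)^{-1}G(J')\Bigr].
\]
Replacing $G$ by $\prod_{d\notin A}(1-\theta\sD_d)G$, we get
\begin{equation}\label{eq:onestep}
\E\, G(J')=\E\Bigl[\prod_{d\in A}(1-\theta\sD_d)^{-1}\prod_{d\notin A}(1-\theta\sD_d)G(J)\Bigr].
\end{equation}
We take for $G(U)$ the value of $F$ at the positions, at time $L+1$, of the particles in $U$.

To justify these manipulations, expand in powers of $\theta$. A monomial of degree $n\ge1$ in the $\sD_d$, applied to $G$ and evaluated at $U$, is at most $2^nB$ in absolute value. It vanishes unless all its indices are among the first $m+n$ elements of $U$ and one of these elements lies in $A$. So only $C^n$ monomials of degree $n$ contribute, and all series converge absolutely for small $\rho$.

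We now evaluate the terms of \eqref{eq:onestep} at $J$. For $d=I_{i+1}$, the operator $\sD_d$ acts as $|\delta_i|\Delta_i$, and $v_{i+1}$ indicates whether $d\in A$. So the coefficient of $\theta$ is $\sum_i\delta_i\Delta_i$. In the coefficient of $\theta^2$, products of two distinct factors give $\sum_{i<j}\delta_i\delta_j\Delta_i\Delta_j$, with one exception. If $I_{i+2}\in A$ removes $I_{i+1}\notin A$, then the latter can no longer remove $I_i\in A$. This adds the term $v_i\delta_{i+1}^+\del_{i+1}\Delta_i$. The squares $\sD_d^2$ with $d\in A$ give
\[
\sum_i(1-v_i)\delta_{i+1}^+\del_{i+1}\Delta_i-\sum_i\delta_i^+\Delta_i .
\]
The total is the operator in the definition of $\cL_2$.

At most $m+n$ symbols move one of the first $m+n$ records. So, after averaging over $w'_L$, the terms of degree at least three contribute $O(\rho^3B/k)$. The expected increment of $F(\bx)$ in this step is therefore $\frac1k\E(\cL+\theta\cL_1+\theta^2\cL_2)F(\bx)+O(\rho^3B/k)$. Sum over $L<kN$ and divide by $N$.
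\end{proof}

For $F$ of order two we have
\[
\sum_a\sum_i\delta_i\Delta_iF(\bx)=(\lambda_1-1)\bigl(F(x_1,x_2)-F(x_0,x_2)\bigr)+(\lambda_2-1)\bigl(F(x_0,x_2)-F(x_0,x_1)\bigr).
\]
Write $\nabla F$ for the difference of $F$ between two neighboring points of $\{(x,y):x<y\}$. Each nonzero term on the right is a bounded multiple of such a difference. Hence
\begin{equation}\label{eq:gradient}
\nabla F\lesssim B\quad\text{implies}\quad\cL_1F\lesssim B .
\end{equation}

\paragraph{The records are not too spread out.}
\begin{lemma}\label{lem:spread}
We have $\mu(x_3>3N^2)=O(1/N)$. For $1\le n\le1/\rho$ we have $\mu(x_3-x_0>n/\rho)\lesssim n^{-1/2}$.
\end{lemma}
\begin{proof}
By \eqref{eq:mstar} at $\rho=1/2$ and Markov's inequality, with probability $1-O(1/N)$ we have $P_d(L)\le N^2+2d$ for all $d$ and all $L\le kN$. With overwhelming probability, $\xi_1+\dots+\xi_d\ge3d$ for all $d\ge N^2$, and the first three drops sum to at most $3\Lambda/\rho$. Then $Z_d\le-N^2$ for $d\ge N^2$, whereas $Z_{I_3}\ge-3\Lambda/\rho$. So $I_3<N^2$ and $x_3\le3N^2$.

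With overwhelming probability $\xi_d\le\Lambda/\rho$ for all $d\le N^2$, and then $x_3-x_0\le2\Lambda(I_3-I_0)/\rho$. So it suffices to prove that $\mu(I_3-I_0\ge n)\lesssim n^{-1/2}$ for integers $1\le n\le1/\rho$.

Fix $d\le N^2$. Condition on the particle positions and on all the $\xi$'s except $\xi_{d+1},\dots,\xi_{d+n}$, and let $\Sigma$ be the sum of these $n$ variables. Given $\Sigma=t$, they form a uniform composition of $t$. P\'olya's urn couples these compositions monotonically in $t$ (a special case of \cite{Efr}). As the event $I_0=d$ is increasing in these variables, $\Pr[I_0=d\mid\Sigma=t]$ is non-decreasing in $t$. Hence
\[
\Pr[I_0=d,\ \Sigma=t]\le\frac{\Pr[\Sigma=t]}{\Pr[\Sigma\ge t]}\Pr[I_0=d].
\]
For $t+1\le(n+2\Lambda\sqrt n)/\rho$ we have
\[
\frac{\Pr[\Sigma=t+1]}{\Pr[\Sigma=t]}=(1-\rho)\frac{t+n}{t+1}\ge1-\frac{4\rho\Lambda}{\sqrt n}.
\]
Thus $\Pr[\Sigma=t]/\Pr[\Sigma\ge t]=O(\rho\Lambda/\sqrt n)$ for $t\le(n+\Lambda\sqrt n)/\rho$. Larger values of $\Sigma$ have negligible probability.

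Suppose that $I_0=d$, that $I_3\ge d+n$, and that the first three drops sum to at most $3\Lambda/\rho$. Then $Z_d-\max_{d'\ge d+n}Z_{d'}$ lies in $[0,3\Lambda/\rho]$. This difference equals $\Sigma$ plus a constant, so only $O(\Lambda/\rho)$ values of $t$ are possible. Summing over these $t$ and over $d$ gives the bound $O(\Lambda^2/\sqrt n)+O(1/N)$.
\end{proof}

The first part of the lemma lets us pass from fixed positions to the records. Suppose that $F$ has order four, $|F|=O(\rho^{-4})$, and $F\lesssim B$ on some deterministic set of tuples, where $B\ge\rho^5$. A union bound over the tuples with $x_3\le3N^2$ shows that this set contributes $\lesssim B$ to $\mu(|F|)$. Similarly, suppose that $F$ has order two, $|F|=O(\rho^{-4})$ and $F\lesssim B$ with $B\ge1$. Truncating $F$ at $\pm\rho^{-1/p}B$ shows that the left side of \eqref{eq:dynamics} is $\lesssim\rho^3B$. We use both facts freely.

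We also use that, with overwhelming probability, no subword of length $\Lambda$ occurs twice in a given interval of $w$ of length $\rho^{-O(1)}$. Indeed, any two subwords of this length at different positions agree with probability $k^{-\Lambda}$.

\section{The records are close to equilibrium}\label{sec:equilibrium}
\begin{lemma}\label{lem:repulsion}
For $i\le2$ and $r\ge1$, we have $\mu(x_{i+1}-x_i\le r)\lesssim r\sqrt\rho$.
\end{lemma}
\begin{proof}
Let $g=x_{i+1}-x_i$, and let $r\le\lceil\rho^{-1/2}\rceil$ be an integer. Define $\phi$ by $\phi(1)=0$ and $\phi(g+1)-\phi(g)=\phi'(g)$, where $\phi'(g)=\max(1-(g-1)/r,0)$. Let $\lambda^-$ be the number of symbols whose arrival decreases $g$. Then
\[
\cL\phi(g)=(\lambda_{i+1}-\lambda_i)\phi'(g)-\frac{\lambda^-}{r}\one[2\le g\le r+1].
\]
Since $\lambda_{i+1}>1$ only if $g=1$, Lemma \ref{lem:dynamics} gives
\[
\mu(\lambda_{i+1}-1)=\mu\bigl((\lambda_i-1)\phi'(g)\bigr)+\frac1r\mu\bigl(\lambda^-\one[2\le g\le r+1]\bigr)+O(\rho r).
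\]
Taking $r=\lceil\rho^{-1/2}\rceil$ and using $\lambda_0=1$, we get $\mu(\lambda_j-1)=O(\sqrt\rho)$ for $j\le3$ by induction. If $w_{x_i}\ne w_{x_{i+1}}$, then either $g=1$ and $\lambda_{i+1}\ge2$, or $g\ge2$ and $\lambda^-\ge1$. So the same identity, now for general $r$, yields
\[
\mu(w_{x_i}\ne w_{x_{i+1}},\ g\le r+1)=O(r\sqrt\rho).
\]

Let $\ell$ be the length of the longest common prefix of $w_{\ge x_i}$ and $w_{\ge x_{i+1}}$, and put $F=\min(\ell,\Lambda)\one[g\le r]$. Always $\cL F=O(\Lambda)$. Suppose that $\lambda_i=\lambda_{i+1}=1$ and $\ell<\Lambda$, which fails with probability $O(\sqrt\rho)$. Then $\cL F=-\one[g\le r]$ if $w_{x_i}=w_{x_{i+1}}$, and $\cL F\le2\Lambda\one[g\le r+1]$ otherwise. As $\mu(\cL F)=O(\rho\Lambda)$, we obtain $\mu(w_{x_i}=w_{x_{i+1}},\ g\le r)\lesssim r\sqrt\rho$.
\end{proof}

\paragraph{Free particles.}
For fixed $w$, the operator $\cL$ generates a continuous-time system of $m$ particles in which each symbol arrives at rate $1$. Denote its semigroup by $\cP_t$. In the \emph{free} system each particle walks along its own word and there is no pushing, but the arrivals are still shared. We mark its operators with a superscript $\circ$. A function of $m$ infinite words is evaluated at $\bx$ by substituting $w_{\ge x_0},\dots,w_{\ge x_{m-1}}$. When no two of the particles involved are adjacent, $\cL$, $\cL_1$ and $\cL_2$ agree with their free versions.

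Suppose that the $m\le4$ words are independent and random. The symbols under the free particles form a Markov chain on $[k]^m$: when $a$ arrives, all coordinates equal to $a$ are resampled. The chain is irreducible, since we can make all coordinates equal and then resample them at once.

Its mixing time is $O(1)$ uniformly in $k$. This needs checking only for large $k$. With probability bounded below, in unit time each initial symbol arrives once, the new symbols are distinct and differ from the initial ones, and none of them arrives. The resulting conditional law is within $O(1/k)$ of uniform.

In the stationary law, two given coordinates agree with probability $q=2/(k+1)$, and three agree with probability $q_3=6/((k+1)(k+2))$. These values solve the balance equations
\[
q(1-k^{-1})=2(1-q)k^{-1},\qquad q_3(1-k^{-2})=3(q-q_3)(k^{-1}+k^{-2}).
\]
Let $\nu$ denote expectation over $m$ words whose first symbols have this stationary law, and whose other symbols are independent and uniform. A function of the words has \emph{range $r$} if it is determined, up to a negligible error, by the first $r$ symbols of each.

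\begin{lemma}\label{lem:equilibrium}
Let $G=O(1)$ be a function of $m\le4$ words that has range $r\ge1$. Let $W=O(1)$ be a function of $x_0,\dots,x_{m-1}$ alone that changes by $O(\rho)$ when a coordinate changes by $1$. Then
\[
\mu(GW)-\nu(G)\mu(W)\lesssim r\rho^{1/6}.
\]
\end{lemma}
\begin{proof}
We may assume that $\nu(G)=0$, that $r\le\rho^{-1/6}$, and that $G$ depends only on the first $r$ symbols of each word. Let $T=\rho^{-1/3}$. Lemma \ref{lem:dynamics}, applied to $\int_0^T(1-t/T)\cP_t(GW)\,dt$, gives
\[
\mu(GW)=\mu\Bigl(\frac1T\int_0^T\cP_t(GW)\,dt\Bigr)+O(\rho T)=\mu\Bigl(\frac WT\int_0^T\cP_tG\,dt\Bigr)+O(\rho T).
\]
By Lemma \ref{lem:repulsion}, the tuples with some gap below $3T$ contribute $\lesssim T\sqrt\rho$.

Fix any other tuple. With overwhelming probability no particle makes $2T$ steps by time $T$, so the system may be replaced by the free system on independent words. There the next $r$ symbols of all the particles form a finite Markov chain with mixing time $O(r)$. So $G$ is the generator of this chain applied to a function of size $O(r)$. Hence the integral of $G$ along a trajectory up to time $T$ is $O(r)$ plus a martingale whose jumps have size $O(r)$ and rate at most $4$. Thus the integral is $\lesssim r\sqrt T$, and so is its conditional expectation given $w$.

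Altogether, $\mu(GW)\lesssim\rho T+T\sqrt\rho+r/\sqrt T$.
\end{proof}

Call a function of several words \emph{centered} if its mean is zero when the first symbols are fixed arbitrarily and all others are uniform. The motion of free particles does not depend on the symbols ahead of them. So if $F$ is centered, then $\nu(\cP_t^\circ F\mid\text{first symbols})=0$, that is, $\cP^\circ_tF$ is centered. For the same reason $\nu(\cL_1^\circ F)=0$. By Lemmas \ref{lem:repulsion} and \ref{lem:equilibrium},
\begin{equation}\label{eq:centered}
\mu(\cL_1F)\lesssim Br\rho^{1/6}\quad\text{for centered $F$ of order two and range $r$, with }|F|\le B .
\end{equation}

\section{Two particles}\label{sec:two}
In this section we write $(x,y)$ for $(x_0,x_1)$, and $(X_t,Y_t)$ for the process generated by $\cL$. Put
\[
g=y-x,\qquad s=\one[w_x=w_y],\qquad f=s-q,\qquad c=(1-s)\one[g=1].
\]
Thus $c$ is the rate of pushes, where we count only pushes of a particle that would not have moved anyway. Also $\lambda_1=1+c$.

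\paragraph{A corrector.}
For $\phi\in V$ and $b\ne a$ we have
\[
(K_a\phi)(a)=\frac{\phi(a)}{k+1},\qquad(K_a\phi)(b)=\frac{\phi(b)}2+\frac{\phi(a)}{2(k+1)} .
\]
So $K_a$ contracts the maximum norm by a factor of at least $3/2$. Define
\[
\psi_x=\sum_{j\ge1}K_{w_x}\dotsb K_{w_{x+j-1}}\sigma_{w_{x+j}},\qquad h(x)=-\psi_x(w_x),\qquad\Phi(x,y)=s+\psi_x(w_y)+\psi_y(w_x).
\]
The $j$th term of $\psi_x$ has norm at most $(2/3)^j$ and has mean zero over $w_{x+j}$. From $\psi_x=K_{w_x}(\sigma_{w_{x+1}}+\psi_{x+1})$ we get, by checking $s=0$ and $s=1$ separately,
\[
(1-s)(\sigma_{w_{x+1}}+\psi_{x+1})(w_y)-(2-s)\psi_x(w_y)=h(x).
\]
The same holds with $x$ and $y$ exchanged. The free generator is
\[
\cL^\circ F(x,y)=sF(x+1,y+1)+(1-s)\bigl(F(x+1,y)+F(x,y+1)\bigr)-(2-s)F(x,y).
\]
In particular,
\[
\cL^\circ s=-\tfrac{k+1}kf+s\,\sigma_{w_{x+1}}(w_{y+1})+(1-s)\bigl(\sigma_{w_{x+1}}(w_y)+\sigma_{w_{y+1}}(w_x)\bigr).
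\]
Combining these identities gives $\cL^\circ\Phi=-\frac{k+1}kf+h(x)+h(y)+\eta$, where
\[
\eta=s\bigl(\sigma_{w_{x+1}}(w_{y+1})+\psi_{x+1}(w_{y+1})+\psi_{y+1}(w_{x+1})\bigr)+(1-s)\bigl(\psi_x(w_{y+1})+\psi_y(w_{x+1})\bigr).
\]
A push leads to $(y,y+1)$ instead of $(y,y)$. Therefore
\begin{equation}\label{eq:corrector}
\cL\Phi=-\tfrac{k+1}kf+h(x)+(1+c)h(y)+\Xi,\qquad\Xi=\eta+c\bigl(\Phi(y,y+1)-\Phi(y,y)-h(y)\bigr).
\end{equation}

Let $e=\E[\Xi\mid w_{\le y}]$. In this conditional expectation, only those terms of the series survive in which $\sigma_{w_{y+1}}$ is transformed and then evaluated at $w_{y+1}$. Since $\sum_b(K\sigma_b)(b)=\tr K$ for every linear $K\colon V\to V$, we find
\begin{equation}\label{eq:e}
ke=s\,\tau(w_{[x+1,y]})+(1-s)\tau(w_{[x,y]})+c\bigl(\tau(w_y)-(k-1)\bigr).
\end{equation}
In particular, $e=O(2^{-g})$.

Call $\zeta(x,y)$ \emph{fresh} if $\zeta=O(1)$ and there are $1\le i,j\le\Lambda$ such that the following hold.
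\begin{enumerate}
\item[(a)] For all $x<y$, the value $\zeta(x,y)$ is determined by $w_{\le y+j}$ and has mean zero over $w_{y+j}$.
\item[(b)] For $g>\Lambda$, it is determined by $w_{[x,x+i]}$ and $w_{[y,y+j]}$, and also has mean zero over $w_{x+i}$.
\end{enumerate}
Up to a negligible error, $\Xi-e$ is a sum of $O(\Lambda)$ fresh functions. Indeed, for $g\le\Lambda$ we use the differences $\E[\Xi\mid w_{\le y+j}]-\E[\Xi\mid w_{\le y+j-1}]$, which decay exponentially in $j$. For $g>\Lambda$ the term $e$ is negligible, and we expand the series in $\eta$.

\paragraph{Cycles.}
When $s=0$, the next move is caused by $w_X$ or by $w_Y$. Which of the two arrives first is a fair coin toss, independent of $w$ and of the past. When $s=1$, the gap does not change. Let $Q_n$ be the gap after $n$ tosses. Then $Q$ is a simple random walk that stays at $1$ when it attempts to step to $0$, and these attempts are the pushes. The walk $Q$ is independent of $w$, and $\max_z\Pr[Q_n=z]=O(n^{-1/2})$ by reflection. Put
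\[
\kappa=(\Theta_k-(k-1))/k .
\]

\begin{lemma}\label{lem:cycles}
For any fixed starting point and $1\le t\le\rho^{-3}$, the integrals along $(X,Y)$ satisfy
\[
\int_0^t2^{-g}\lesssim\sqrt t,\qquad\int_0^t(e-\kappa c)\lesssim t^{1/4},\qquad\int_0^tf\lesssim\sqrt t .
\]
\end{lemma}
\begin{proof}
Reveal the symbols of $w$ only when $Y$ reaches them. Then $w_{[X_t,Y_t]}$ is a Markov chain. Up to renaming the symbols, its cycles between consecutive pushes are independent copies of the queue process.

A push occurs at rate $c$, and it appends a symbol to the word $w_y$. Other appending operations occur at rate $1$; they append to $w_{[x+1,y]}$ if $s=1$ and to $w_{[x,y]}$ if $s=0$. So the integral of $c$ over a cycle has mean $1$, and by \eqref{eq:e} the integral of $e$ has mean $\kappa$.

From any state, the walk $Q$ visits $g$ at most $2g$ times on average before the next push. The expected time between tosses is $O(1)$, since each step with $s=1$ leads to $s=0$ with probability $1-1/k$. So the integral of $2^{-g}$ until the next push has bounded mean from every state. By the Markov property it has exponential tails.

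The number of pushes up to time $t$ is at most the maximal displacement of a simple random walk during the tosses made so far, and so it is $\lesssim\sqrt t$. This proves the first bound. The second follows from the maximal inequality for sums of independent mean-zero variables.

For the third bound, integrate \eqref{eq:corrector}. The integral of $\cL\Phi$ is $O(1)$ plus a martingale with bounded jumps and bounded rate, and the integral of $e$ is covered by the first bound. Up to a negligible error, $(1+c)h(y)+\Xi-e$ is a sum of $O(\Lambda)$ bounded functions satisfying (a). Given the arrivals, the time spent at $(x,y)$ before $t$ is determined by $w_{\le y}$. So the contributions of the successive values of $y$ to the integral of such a function are martingale differences. Since $Y$ stays at each place for time $\lesssim1$, their squares sum to $\lesssim t$. Burkholder's inequality bounds the integral by $\lesssim\sqrt t$. The term $h(x)$ is treated in the same way, with $X$ in place of $Y$.
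\end{proof}

Let $t_n$ be the time of the $n$th step of $Y$, where $1\le n\le\rho^{-3}/2$. The particle $Y$ jumps at rate $1+c$, and coins are tossed at rate $2(1-s)=2\alpha-2f$. By Lemma \ref{lem:cycles}, $t_n-n\lesssim\sqrt n$, and the number of tosses before $t_n$ differs from $2\alpha n$ by $\lesssim\sqrt n$. Hence the gap at time $t_n$ differs from $Q_{\lfloor2\alpha n\rfloor}$ by $\lesssim n^{1/4}$. As $Q$ is independent of $w$, it follows that for $\ell\ge1$,
\begin{equation}\label{eq:anti}
\sup_z\Pr\bigl[|X_{t_n}-z|\le\ell\bigm|w\bigr]\lesssim(\ell+n^{1/4})/\sqrt n .
\end{equation}

\paragraph{Resolvents.}
Let $\cR_T=\int_0^\infty\exp(-t/T)\cP_t\,dt$. Thus $\cR_TF$ is the conditional expectation, given $w$, of the integral of $F$ up to an independent exponential time of mean $T$. Below, $1\le T\le4\rho^{-2}$. The next lemma says that fresh functions do better than the square-root bound.

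\begin{lemma}\label{lem:fresh}
If $\zeta$ is fresh, then $\cR_T\zeta\lesssim T^{5/12}$.
\end{lemma}
\begin{proof}
Fix the starting point $(X_0,Y_0)$. Let $\cG(x,y)$ be the expected discounted time spent at $(x,y)$, given $w$. It is determined by $w_{[X_0,x]}$ and $w_{[Y_0,y]}$. Each particle jumps at rate at least $1$, so all row sums and column sums of $\cG$ are at most $1$. We have
\[
\cR_T\zeta=\sum_yU(y),\qquad U(y)=\sum_x\cG(x,y)\zeta(x,y).
\]
Because $Y$ jumps at rate at most $2$, the terms with $y>Y_0+\Lambda T$ are negligible in total. By (a), the $U(y)$ are bounded martingale differences. By Burkholder's inequality it is enough to prove that $\sum_yU(y)^2\lesssim T^{5/6}$.

Split the range of $y$ into blocks of length $\ell=\lceil T^{1/3}\rceil$. The first block contributes $O(\ell)$. Consider a block that starts at $y_1=Y_0+n$ with $n\ge\ell$, and regard the restriction of $U$ to it as a vector in $\mathbb R^\ell$. By the Markov property at $t_n$, this vector equals $\sum_xp(x)U_x$. Here $0\le p(x)\le\Pr[X_{t_n}=x\mid w]$, and
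\[
U_x(y)=\sum_z\cG_x(z,y)\zeta(z,y),
\]
where $\cG_x$ is defined like $\cG$ for the starting point $(x,y_1)$. Each jump of the process moves $Y$ with probability at least $1/2$. So, at negligible cost, we may keep only the terms with $x\le X_0+\rho^{-4}$ and $z\le x+\Lambda\ell$.

Suppose that $x$, $x'$ and $y_1$ are pairwise more than $3\Lambda\ell$ apart. Condition on all symbols outside $[x,x+2\Lambda\ell]$. This determines $U_{x'}$. By (b), the inner product
\[
\langle U_x,U_{x'}\rangle=\sum_{z=x}^{x+\Lambda\ell}\Bigl(\sum_y\cG_x(z,y)\zeta(z,y)U_{x'}(y)\Bigr)
\]
is then a sum over $z$ of bounded martingale differences. By Azuma's inequality it is $\lesssim\sqrt\ell$, and so is its maximum over all such pairs.

For the other pairs we use $\langle U_x,U_{x'}\rangle=O(\ell)$. Since $n^{1/4}\lesssim\ell$, these pairs have total weight $\sum p(x)p(x')\lesssim\ell/\sqrt n$ by \eqref{eq:anti}. So the block contributes $\lesssim\sqrt\ell+\ell^2/\sqrt n$. Summing over the blocks gives $\sum_yU(y)^2\lesssim T/\sqrt\ell+\ell\sqrt T\lesssim T^{5/6}$.
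\end{proof}

Put $\chi_T=\cR_T(\Xi-\kappa c)$. Since $\Xi-\kappa c=(\Xi-e)+(e-\kappa c)$, Lemmas \ref{lem:cycles} and \ref{lem:fresh} give
\begin{equation}\label{eq:chi}
\chi_T\lesssim T^{5/12},\qquad\cL\chi_T=-(\Xi-\kappa c)+\chi_T/T .
\end{equation}

\begin{lemma}\label{lem:gradient}
For $1\le T\le2\rho^{-2}$, we have $\nabla(\chi_{2T}-\chi_T)\lesssim T^{-1/12}$.
\end{lemma}
\begin{proof}
Run the processes $(X,Y)$ and $(X,Y')$ from $(x,y)$ and $(x,y+1)$ with the same arrivals. Once $Y=Y'$, they stay equal. Until then $Y'$ is never pushed, so $Y'-Y$ decreases at least as fast as it increases. By comparison with a simple random walk, it survives $n$ changes with probability $O(n^{-1/2})$, for every $w$.

In a state with $w_Y\ne w_{Y'}$, the next jump changes $Y'-Y$ with probability at least $1/3$. If no subword of length $\Lambda$ is repeated, then $Y$ and $Y'$ cannot make $\Lambda$ joint steps without meeting such a state. So with overwhelming probability, up to time $\rho^{-3}$ or until they meet, consecutive changes are at most $\Lambda^3$ apart in time. Therefore $\Pr[Y_t\ne Y'_t\mid w]\lesssim t^{-1/2}$ for $1\le t\le\rho^{-3}$.

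Let $F=\chi_{2T}-\chi_T$. The resolvent identity gives $F=\frac1{2T}\cR_T\chi_{2T}$. By the coupling and \eqref{eq:chi},
\[
F(x,y+1)-F(x,y)\lesssim T^{-1}\cdot T^{1/2}\cdot T^{5/12}=T^{-1/12}.
\]
For the other direction, note that when $g\ge2$,
\[
F(x+1,y)-F(x,y)=\cL F(x,y)-\bigl(F(x+s,y+1)-F(x+s,y)\bigr),
\]
and that $\cL F=\chi_{2T}/2T-\chi_T/T\lesssim T^{-7/12}$.
\end{proof}

\section{Asymptotics for $\E M_\rho$}\label{sec:asympt}
We now apply Lemma \ref{lem:dynamics} to find the $\mu$-average of each term of \eqref{eq:corrector}.

\begin{lemma}\label{lem:remainder}
We have $\mu(\Xi-\kappa c)\lesssim\rho^{1+1/156}$.
\end{lemma}
\begin{proof}
Let $T_0=\rho^{-1/13}$, and choose $T=2^jT_0$ in $[\rho^{-2},2\rho^{-2}]$. By \eqref{eq:chi} and Lemma \ref{lem:dynamics},
\[
\mu(\Xi-\kappa c)-\theta\mu(\cL_1\chi_T)\lesssim T^{-7/12}+\rho^2T^{5/12}\lesssim\rho^{7/6}.
\]
Summing Lemma \ref{lem:gradient} over the dyadic scales and using \eqref{eq:gradient}, we get
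\[
\mu\bigl(\cL_1(\chi_T-\chi_{T_0})\bigr)\lesssim T_0^{-1/12}=\rho^{1/156}.
\]

When $g>\Lambda T_0$, the particles become adjacent before an exponential time of mean $T_0$ with negligible probability. So $\chi_{T_0}$ then agrees with $\cR^\circ_{T_0}\eta$ up to a negligible error. The latter function is centered, because $\eta$ is. It has size $O(T_0)$ and range $O(\Lambda T_0)$. By \eqref{eq:centered} and Lemma \ref{lem:repulsion}, $\mu(\cL_1\chi_{T_0})\lesssim T_0^2\rho^{1/6}=\rho^{1/78}$.
\end{proof}

\begin{lemma}\label{lem:h}
For $i=0,1$, we have $\mu(\lambda_ih(x_i))\lesssim\rho^{9/8}$.
\end{lemma}
\begin{proof}
Let $T=\rho^{-9/4}$ and $H(x)=\sum_{j\ge0}(1-1/T)^jh(x+j)$. Then
\[
H(x+1)-H(x)=-h(x)+H(x+1)/T .
\]
Expanding $h$ into its series and applying Azuma's inequality to each term, we see that $H\lesssim\sqrt T$ and $H(x)-H(x')\lesssim\sqrt{\min(T,|x-x'|)}$. We apply Lemma \ref{lem:dynamics} to $F=H(x_i)$, for which $\cL F+\lambda_ih(x_i)\lesssim T^{-1/2}=\rho^{9/8}$.

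By \eqref{eq:gradient}, $\cL_1F\lesssim1$. If no two of $x_0,x_1,x_2$ are adjacent, then $\sum_a\delta_j=0$ for $j=0,1$. In that case $\cL_1F$ is a linear combination of the differences $H(x_j+1)-H(x_j)$, with bounded coefficients that depend only on the symbols under the particles. Up to an error $\lesssim T^{-1/2}$, it is therefore a bounded centered function of range $O(\Lambda)$. Lemmas \ref{lem:repulsion} and \ref{lem:equilibrium} give $\mu(\cL_1F)\lesssim\rho^{1/6}$.

Finally, $\cL_2F\lesssim\sqrt{\min(T,x_3-x_0)}$. By Lemma \ref{lem:spread} with $n=\rho^{-1/2}$,
\[
\mu(\cL_2F)\lesssim\rho^{-3/4}+\rho^{1/4}\sqrt T\lesssim\rho^{-7/8}.
\]
So all the remaining terms of \eqref{eq:dynamics} are $\lesssim\rho^{9/8}$.
\end{proof}

\begin{lemma}\label{lem:pushes}
We have $\mu(c)-\alpha\rho\lesssim\rho^{25/24}$.
\end{lemma}
\begin{proof}
For free particles, $\sum_av_iv_j=\one[w_{x_i}=w_{x_j}]$. Hence
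\begin{equation}\label{eq:moments}
\nu\Bigl(\sum_a\delta_i^+\Bigr)=\alpha,\qquad
\nu\Bigl(\sum_a\delta_i\delta_j\Bigr)=
\begin{cases}2\alpha&\text{if }j=i,\\-\alpha&\text{if }j=i+1,\\0&\text{if }j>i+1.\end{cases}
\end{equation}
Let $D=\rho^{-9/8}$ and $F=D(1-\exp(-g/D))$. Then $\cL F=c+O(1/D)$, and $\cL_1F=O(1)$ by the identity preceding \eqref{eq:gradient}. If no two of $x_0,x_1,x_2$ are adjacent, then
\[
\cL_1F=\sum_a(\delta_0\delta_1-\delta_0^2+\delta_1^2)+O\bigl((x_2-x_0)/D\bigr).
\]
By Lemmas \ref{lem:repulsion} and \ref{lem:equilibrium}, together with \eqref{eq:moments} and Lemma \ref{lem:spread} for $n=\rho^{-1/12}$, we obtain $\mu(\cL_1F)+\alpha\lesssim\rho^{1/24}$.

In $\cL_2F$ we may replace $\bx+\bv$ by $\bx$ at a cost of $O(1)$. When no two of $x_0,\dots,x_3$ are adjacent, the result is a linear combination of the values $F(x_i,x_j)$, with coefficients that depend only on the symbols under the particles. By \eqref{eq:moments}, replacing the coefficients by their $\nu$-means gives
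\[
-\alpha\sum_i\Delta_i\Delta_{i+1}F+\alpha\sum_i(\del_{i+1}-1)\Delta_iF=0 .
\]
Lemma \ref{lem:equilibrium} with $W=F(x_i,x_j)/D$ and Lemma \ref{lem:repulsion} now give $\mu(\cL_2F)\lesssim D\rho^{1/6}=\rho^{-23/24}$. Substitute these estimates into \eqref{eq:dynamics}.
\end{proof}

\paragraph{Putting everything together.}
Lemma \ref{lem:dynamics} gives $\mu(\cL\Phi)=-\theta\mu(\cL_1\Phi)+O(\rho^2)$. The function $\Phi-s$ is bounded and centered, and has range $O(\Lambda)$. So by \eqref{eq:centered} and Lemmas \ref{lem:repulsion} and \ref{lem:equilibrium},
\[
\mu(\cL_1\Phi)-\nu(\cL_1^\circ s)\lesssim\rho^{1/6}.
\]
To compute the last mean, start three free particles from $\nu$. Let $p_0$ be the probability that the first two stand on equal symbols after the arrival of the symbol under a specified one of them. Let $p_2$ be the same probability after the arrival of the symbol under the third particle. Then
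\[
p_0=\frac1k,\qquad p_2=(q-q_3)+\frac{2q-q_3}k=p_0+\frac\alpha{k+2}.
\]
By symmetry among the particles, the term $\delta_0\Delta_0$ contributes $p_0-p_2$ to $\nu(\cL_1^\circ s)$, and the term $\delta_1\Delta_1$ contributes $2(p_0-p_2)$. So $\nu(\cL_1^\circ s)=-3\alpha/(k+2)$.

Averaging \eqref{eq:corrector} and using Lemmas \ref{lem:remainder}, \ref{lem:h} and \ref{lem:pushes}, we arrive at
\[
\mu(f)=\frac k{k+1}\Bigl(\kappa-\frac3{k+2}\Bigr)\alpha\rho+O\bigl(\rho^{1+1/200}\bigr).
\]
By Lemma \ref{lem:equilibrium}, the $\mu$-probability that $w_{x_2}\notin\{w_{x_0},w_{x_1}\}$ is $1-2q+q_3+O(\rho^{1/7})$, and $1-2q+q_3=\alpha k/(k+2)$. Proposition \ref{prop:exact} therefore gives
\[
\frac{\E M_\rho(kN)}N=1+\rho\bigl(\alpha-\mu(f)\bigr)+\frac{\alpha k}{k+2}\rho^2+O\bigl(\rho^{2+1/7}\bigr).
\]
Since
\[
\frac k{k+2}+\frac{3k}{(k+1)(k+2)}-\frac{\Theta_k-(k-1)}{k+1}=\beta,
\]
this proves Theorem \ref{thm:drift}.

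\section{Remarks and open problems}
\begin{itemize}
\item The bound $\E M_\rho(L)\le L/(k(1-\rho))$ uses only that the set of particles of maximal score has mean size $1/(1-\rho)$. So it also holds in Game~1 of \cite{BD}, where an adversary decides which particles respond to which symbol. Since $\E P_d(L)\le\E M_\rho(L)+d/\rho$ and $\E P_0(L)=L/k$, optimizing over $\rho$ gives
\[
\E[P_d(L)-P_0(L)]\le2\sqrt{dL/k}+d
\]
for every strategy. A bound of this form was conjectured at the end of \cite{BD}. In the same way, \eqref{eq:mstar} gives $\gamma_{k,\veps}\le1-(1-\sqrt{1-\veps})^2$ for all $k$ and all $0<\veps<1$.

\item We have not optimized the exponent $1/200$. We expect that the error in Theorem \ref{thm:main} is $O(\veps^4)$, but we have not proved this. Collisions of three records should first matter at that order. It is open whether $\gamma_{k,\veps}$ has an expansion to all orders.

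\item We know no closed form for $\Theta_k$. The estimates in the appendix are too crude to decide the sign of $\gamma_3''$.
\end{itemize}

\appendix
\section{Proof of Proposition \ref{prop:theta}}\label{sec:theta}
Observed at the coin tosses, the length of the word in the queue process is a simple random walk that starts at $2$ and stops at $1$. So at each length $m\ge2$ the coin causes on average one deletion and one appending operation.

Let $n_m$ be the expected number of times that a symbol is appended to a word of length $m$. It is finite, because a run of steps without a toss has finite expected length. Let $r_m\le1$ be the expected number of deletions caused by the coin that leave a word of length $m+1$ whose ends agree. Each occurrence of a word of length $m+1$ whose ends agree leads to one appending operation at length $m$. Such a word is produced either by one of these deletions, or with probability $1/k$ by an appending operation at length $m$. Counting the initial operation when $m=1$, we get $n_m=1+r_m+n_m/k$. Thus
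\[
\frac k{k-1}\le n_m=\frac k{k-1}(1+r_m)\le\frac{2k}{k-1}.
\]
Together with $|\tau(u)|\le(k-1)2^{-m}$, this gives absolute integrability.

A deletion counted by $r_m$ is, for some $j\ge1$, the $j$th consecutive deletion after a symbol was appended to a word of length $m+j$. That symbol must equal one specified symbol of the word. Hence $r_m\le\frac1k\sum_{j\ge1}2^{-j}n_{m+j}\le2/(k-1)$, and so $n_m=1+O(1/k)$.

We have $2K_a=1-\alpha\Pi_a$, where $\Pi_a$ is the orthogonal projection onto $\sigma_a$. Replacing the factors by the identity one at a time shows that a word $u$ of length $m$ satisfies
\[
|2^m\tau(u)-(k-1)|\le m\alpha .
\]
It follows that $\Theta_k=k+O(1)$. Applying the lower bound on $n_m$ to the positive terms below, and the upper bound to the negative ones, we also get
\[
\Theta_k\ge\sum_{m\ge1}n_m(k-1)2^{-m}\Bigl(1-\frac m{k+1}\Bigr)\ge\frac k{k+1}\bigl(k-1-2^{-k}\bigr).
\]
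For $k=4$ the right side is $47/20>7/3$, and for $k\ge5$ it exceeds $3$. So $\Theta_k>(3k+2)/(k+2)$, and $\gamma_k''>0$, for all $k\ge4$.

For $k=2$, each $K_a$ is multiplication by $1/3$. Also $n_m\le4$, with strict inequality for $m=1$, since the deletion $\mathsf{aab}\to\mathsf{ab}$ has positive probability. Hence $\Theta_2<4\sum_{m\ge1}3^{-m}=2$, which means that $\gamma_2''<0$. \qed

\end{document}
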